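\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\nc}{\mathrm{nc}}
\newcommand{\claimproof}{\noindent\emph{Proof of claim.} }
\newcommand{\smallqed}{{\tiny ($\Box$)}\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Characterising linear neighbourhood complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph class has linear neighbourhood complexity if every vertex set $X$ in its members carries $O(|X|)$ distinct neighbourhoods. Bonnet, Foucaud, Lehtil\"a and Parreau [Eur.\ J.\ Comb.\ '24] observed that this property has no known characterisation on hereditary classes. We prove that, unless the polynomial hierarchy collapses, it has no characterisation by decompositions that can be checked in polynomial time. Indeed, for every $K$, it is NP-hard under randomised reductions to tell whether every $X$ carries at most $80|X|$ neighbourhoods or some $X$ carries at least $K|X|$.

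We also introduce a decomposition that characterises linear neighbourhood complexity on all edge-stable classes, and almost linear neighbourhood complexity on all hereditary classes. Finally, we solve an open problem of the same authors. For fixed $r\ge 2$ and $k\ge d^r$, the maximum number of traces of radius-$r$ balls on $k$ vertices in a graph of twin-width at most $d$ is
$$2^{d^r\pm O(d^{r-1})}k.$$
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper studies when a graph with few distinct neighbourhoods has a decomposition that explains why they are few. We give such a decomposition for a wide range of classes, and show that none can be expected in general. We also determine how twin-width governs the number of neighbourhoods of a larger radius. Both questions arise in the work of Bonnet, Foucaud, Lehtil\"a and Parreau~\cite{BFLP}.

\paragraph{Linear neighbourhood complexity.}
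For a graph $G$, let
$$\nc(G)=\max_{\emptyset\ne X\subseteq V(G)}\frac{|\{N(v)\cap X : v\in V(G)\}|}{|X|}.$$
A class has \emph{linear neighbourhood complexity} if $\nc$ is bounded on it. This holds for classes of bounded expansion~\cite{RSS}, of bounded twin-width~\cite{kernels,Prz,types,BFLP}, and of bounded merge-width or flip-width~\cite{BG}. It was recently proved for all hereditary small classes~\cite{SZZ}. Monadically dependent classes come close, with $|X|^{1+o(1)}$ neighbourhoods on $X$~\cite{DMMPT}. The property is also useful as a hypothesis. On its own, it yields short adjacency labels~\cite{BDSZ}, and quadratic-time algorithms for all-pairs shortest paths and matrix multiplication~\cite{APSP}.

\paragraph{Characterisations.}
A subgraph-closed class has linear neighbourhood complexity exactly when its weak $2$-colouring number is bounded. This follows from~\cite{RSS} and the standard relations between sparsity parameters. For hereditary classes, the lack of a characterisation is pointed out in~\cite{BFLP}. The closest results involve merge-width~\cite{DT}. Bounded merge-width at radius $2$ implies linear neighbourhood complexity, while bounded merge-width at radius $1$ does not~\cite{BG}. Conversely, linear neighbourhood complexity gives radius-$1$ merge-width $O(\log n)$ on $n$-vertex graphs~\cite{DMMPT}. It is thus natural to look for an intermediate parameter that fits exactly.

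Colouring numbers, twin-width and merge-width have a feature in common. A small value is witnessed by an object, such as an ordering or a contraction sequence, that can be checked in polynomial time, even when it is hard to find. Known hardness results for counting neighbourhoods~\cite{BFS} and for finding dense shallow subdivisions~\cite{MORS} do not rule out a parameter of this kind that is bounded precisely when $\nc$ is.

\paragraph{Neighbourhoods of larger radius.}
Let $\nu_r(d,k)$ be the maximum number of distinct traces of radius-$r$ balls on a set of $k$ vertices in a graph of twin-width at most $d$. The main result of~\cite{BFLP} is that $\nu_1(d,k)=2^{d+\log d+O(1)}k$ for large $k$. For every $r$, the dependence on $k$ is linear~\cite{tww1,types}. Finding the dependence on $d$ is posed as an open problem in~\cite{BFLP}, and again in~\cite{Berthe}.

\paragraph{Our results.}
In Section~\ref{sec:trees}, we introduce \emph{difference trees}. They characterise linear neighbourhood complexity on every edge-stable class, hence on every class that is $K_{t,t}$-subgraph-free or monadically stable. On arbitrary graphs, they certify the neighbourhood complexity with the loss of a factor $\log n$.

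Our main result, in Section~\ref{sec:hard}, is that some unbounded loss is unavoidable, whatever decomposition is used. Unless the polynomial hierarchy collapses, \emph{no class in NP with linear neighbourhood complexity contains all graphs with $\nc\le 80$}. The intermediate parameter sought above then does not exist. Moreover, $\nc$ cannot be approximated in polynomial time within any function of the optimum, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

In Section~\ref{sec:tww}, we prove that $\nu_r(d,k)=2^{d^r\pm O(d^{r-1})}k$ for fixed $r\ge2$ and $k\ge d^r$. The three sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, and $B_r(v)$ for the set of vertices at distance at most $r$ from $v$. An \emph{$X$-neighbourhood} is a set $N(v)\cap X$. The \emph{pattern} of a vertex on a family of sets records which of the sets contain it. Thus the $X$-neighbourhood of $v$ amounts to its pattern on $(N(x))_{x\in X}$. The parameter $\nc$ does not increase on induced subgraphs. In a rooted tree, each node is its own ancestor and descendant.

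A \emph{$d$-sequence} of $G$ is a sequence of partitions of $V(G)$ that starts with the singletons, ends with one part, merges two parts at each step, and satisfies the following condition. Join two distinct parts by a \emph{black} edge if $G$ has all edges between them, and by a \emph{red} edge if it has some but not all. Then no part is ever incident with more than $d$ red edges. The \emph{twin-width} of $G$ is the least $d$ for which there is a $d$-sequence~\cite{tww1}.

We use three known results. The first is Haussler's packing lemma~\cite{Haussler}, in the form given in~\cite{Mustafa}. Consider subsets of $Y$ that pairwise differ on at least $k$ elements and have VC dimension at most $D$, where $D\ge1$. Their number is at most twice their maximum number of traces on $\lceil 4D|Y|/k\rceil$ or fewer elements. If $\nc(G)\le c$, the VC dimension $D$ of the neighbourhoods satisfies $2^D\le cD$ or $D=0$, which gives the following.

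\begin{lemma}\label{lem:packing}
For every integer $c\ge1$, there is an integer $\gamma=O(c\log 2c)$ with the following property. Let $\nc(G)\le c$, $Y\subseteq V(G)$ and $k\ge 1$. Then any set of vertices whose neighbourhoods pairwise differ on at least $k$ vertices of $Y$ has size at most $\gamma(|Y|/k+1)$.
\end{lemma}

A \emph{ladder of order $t$} in a family of sets consists of members $S_1,\dots,S_t$ and elements $b_1,\dots,b_t$ such that $b_j\in S_i$ if and only if $i\le j$. A ladder in a graph is a ladder in its family of neighbourhoods. A class is \emph{edge-stable} if its ladders have bounded order. A family \emph{shatters a tree of height $0$} if it is non-empty. It \emph{shatters a tree of height $i+1$} if, for some element $b$, the members containing $b$ and the members avoiding $b$ both shatter a tree of height $i$.

\begin{lemma}[Shelah, see {\cite[Lemma~6.7.9]{Hodges}}]\label{lem:shelah}
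For every $t$, there is $h$ such that the neighbourhoods of a graph with no ladder of order $t$ do not shatter a tree of height $h$.
\end{lemma}

A \emph{game} $\Gamma$ is a bipartite multigraph between \emph{left} and \emph{right variables}, with a finite alphabet $\Sigma$ and a relation $R_e\subseteq\Sigma^2$ for each edge $e$. A labelling of the variables by symbols of $\Sigma$ \emph{satisfies} $e$ if the pair of symbols at its ends is in $R_e$. The game is \emph{satisfiable} if some labelling satisfies all edges.

\begin{lemma}[\cite{ALMSS,Raz}]\label{lem:pcp}
For every $\eta>0$, a polynomial-time algorithm maps each 3-CNF formula $\varphi$ to a game whose alphabet depends only on $\eta$. If $\varphi$ is satisfiable, so is the game. Otherwise, no labelling satisfies more than an $\eta$ fraction of the edges.
\end{lemma}

\section{Characterisations by difference trees}\label{sec:trees}

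A \emph{difference tree} of $G$ is a rooted tree with at most $2|V(G)|$ nodes, together with
\begin{itemize}
\item a set $S_u\subseteq V(G)$ for each node $u$, such that every neighbourhood of $G$ is one of these sets;
\item a linear order on the nodes, in which each non-root node $u$ comes after its parent $u^+$.
\end{itemize}
Its \emph{depth} is the maximum number of ancestors of a node. Its \emph{width} is the least $w$ such that, for every non-root node $u$, the vertices of $S_u\triangle S_{u^+}$ have at most $w$ patterns on the sets of the nodes preceding $u$. Both quantities are computable in polynomial time from the tree.

\begin{lemma}\label{lem:cert}
If $G$ has a difference tree of depth $h$ and width $w$, then $\nc(G)\le wh+2$.
\end{lemma}
\begin{proof}
Given $X$, choose a node with set $N(x)$ for each $x\in X$. Let $U$ consist of the ancestors of these nodes, so that $|U|\le h|X|$. It suffices to count patterns on the sets of $U$.

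For a vertex $v$, let $u$ be the last non-root node of $U$ with $v\in S_u\triangle S_{u^+}$. At $u$, the membership of $v$ is opposite to that at the parent. At every later node of $U$, it equals that at the parent. Hence the pattern of $v$ is determined by $u$ and by its pattern on the nodes preceding $u$. This gives at most $w|U|$ patterns. The vertices for which $u$ does not exist give at most two more.
\end{proof}

We now prove the converse for edge-stable classes. Trees of bounded depth were used in a similar way for transductions of sparse graphs~\cite{bushes}. The Ramsey argument in Claim~\ref{clm:flowers} is the standard one for stable relations, see~\cite{MS}.

\begin{theorem}\label{thm:stable}
An edge-stable class has linear neighbourhood complexity if and only if its graphs have difference trees of bounded depth and bounded width.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:cert}. For the other, let $\nc(G)\le c$, and let $G$ have no ladder of order $t$. Take $\gamma$ and $h$ from Lemmas~\ref{lem:packing} and~\ref{lem:shelah}, and put $p=2t(h+t)+2$.

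A \emph{flower} consists of $p$ distinct sets $S_1,\dots,S_p$, its \emph{petals}, and a set $S$, its \emph{core}, such that each vertex lies in fewer than $2t$ of the sets $S\triangle S_j$. The core is thus the majority vote of the petals. Moreover,
\begin{equation}\label{eq:agree}
\text{on any $h+t$ or fewer vertices, at least two petals agree with the core.}
\end{equation}
Let $\mathcal R_0$ be the family of neighbourhoods of $G$. Let $\mathcal R_{i+1}$ be the family of cores of flowers with all petals in $\mathcal R_i$.

\begin{claim}\label{clm:flowers}
The family $\mathcal R_h$ is empty. Also, there is $p'$, depending only on $t$, such that any $p'$ distinct members of any $\mathcal R_i$ include the petals of a flower.
\end{claim}
\claimproof
We show by induction on $i\le h$ that, if $S\in\mathcal R_i$ and $|Z|\le h-i$, then the neighbourhoods agreeing with $S$ on $Z$ shatter a tree of height $i$. This is clear for $i=0$. For $i>0$, use~\eqref{eq:agree} to find two petals that agree with $S$ on $Z$. Pick a vertex $b$ on which they differ, and apply induction to both with $Z\cup\{b\}$. Lemma~\ref{lem:shelah} now gives $\mathcal R_h=\emptyset$.

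By~\eqref{eq:agree} and induction, on any $t$ vertices each member of $\mathcal R_i$ agrees with some neighbourhood. So $\mathcal R_i$ has no ladder of order $t$. List $p'$ members of $\mathcal R_i$, and colour each increasing $2t$-tuple by the set of patterns that vertices have on it. For large $p'$, Ramsey's theorem gives a monochromatic subsequence $S_1,\dots,S_p$.

Suppose that some vertex belongs to at least $2t$ of these sets and avoids at least $2t$ of them. It then has pattern $1^t0^t$ or $0^t1^t$ on some increasing tuple. Reversing the sequence if needed, assume the former. For each $j\in[t]$, some vertex $b_j$ has this pattern on $S_{j+1},\dots,S_{j+2t}$. Then $S_{t+1},\dots,S_{2t}$ and $b_1,\dots,b_t$ form a ladder, a contradiction. Hence the $S_j$ form a flower with their majority vote.~\smallqed

We build the tree from its leaves. We maintain a collection of \emph{active} nodes, each with a \emph{rank} $i<h$ and a set in $\mathcal R_i$. Active nodes of equal rank have distinct sets. Initially there is one active node of rank $0$ for each member of $\mathcal R_0$.

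A \emph{cell} is a class of vertices with the same pattern on the active sets. The \emph{distance} between two sets is the number of cells met by their symmetric difference. It satisfies the triangle inequality. Every set that we create will be a union of the current cells, so cells only merge and distances never increase.

Each active set is a Boolean function of at most $p^h$ neighbourhoods. Thus $m$ active nodes define at most $c'm$ cells, where $c'=cp^h$. Put
$$k=2\gamma c'hp',\qquad e_0=0,\qquad w_i=p(2k+2e_i),\qquad e_{i+1}=e_i+w_i.$$
We keep the invariant that the set of each active node $u$ of rank $i$ is within distance $e_i$ of some neighbourhood $N(x_u)$.

Suppose that $m\ge2\gamma hp'$, and let $Y$ contain one vertex of each cell. Take a maximal set of vertices whose neighbourhoods pairwise differ on at least $k$ vertices of $Y$. By Lemma~\ref{lem:packing}, its size is at most $\gamma(c'm/k+1)\le m/(hp')$. By maximality and the pigeonhole principle, there are $p'$ active nodes $u$ of a common rank $i$ whose neighbourhoods $N(x_u)$ pairwise differ on at most $2k$ vertices of $Y$. Their sets $S_u$ are unions of cells, and so are pairwise within distance $2k+2e_i$.

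By Claim~\ref{clm:flowers}, some $p$ of these sets form a flower. Its core $S$ is in $\mathcal R_{i+1}$, so $i+1<h$. It is a union of cells. At every vertex it agrees with some petal, so it is within distance $w_i$ of each petal. Create an active node of rank $i+1$ with set $S$, unless there already is one. Make the $p$ petal nodes its children, and deactivate them. The invariants are preserved, and $m$ decreases.

Once $m<2\gamma hp'$, attach all active nodes to a new root with set $\emptyset$. There are at most $2|V(G)|$ nodes, and the depth is at most $h+1$. Order the nodes by reverse time of deactivation, starting with the root and its children. The sets preceding a node $u$ are then unions of the cells at the moment when $u$ receives its parent. So the width is at most $\max\{w_{h-1},2\gamma hp'c'\}$, which depends only on $c$ and $t$.
\end{proof}

Without stability, logarithmic depth is enough. The construction is the usual hierarchy of nets from discrepancy theory~\cite{Matousek}.

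\begin{proposition}\label{prop:log}
Let $c$ be a positive integer. Every $n$-vertex graph with $\nc(G)\le c$ has a difference tree of depth at most $\log_2n+2$ and width $O(c^2\log 2c)$.
\end{proposition}
\begin{proof}
The nodes are the vertices, with $S_v=N(v)$. Put $k=4\gamma c$, and start with $L=V(G)$. In each round, let $Y$ contain one vertex for each $L$-neighbourhood, so that $|Y|\le c|L|$. Let $L'$ be a maximal subset of $L$ whose neighbourhoods pairwise differ on at least $k$ vertices of $Y$. Give each $x\in L\setminus L'$ a parent in $L'$ whose neighbourhood differs from $N(x)$ on fewer than $k$ vertices of $Y$. Then replace $L$ by $L'$.

If $|L|\ge4\gamma$, Lemma~\ref{lem:packing} gives $|L'|\le|L|/2$. Otherwise $|Y|<k$, and $|L'|=1$. This bounds the depth. Order the nodes by reverse time of removal. When $x$ is removed, all nodes preceding it are in $L$, and the vertices of $N(x)\triangle N(x^+)$ have fewer than $k$ distinct $L$-neighbourhoods.
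\end{proof}

\begin{corollary}\label{cor:almost}
A hereditary class has at most $k^{1+o(1)}$ neighbourhoods on every $k$-set if and only if its $n$-vertex graphs have difference trees of depth $O(\log n)$ and width $n^{o(1)}$. The same holds with $k(\log k)^{O(1)}$ neighbourhoods and width $(\log n)^{O(1)}$.
\end{corollary}
\begin{proof}
Necessity is Proposition~\ref{prop:log}. For sufficiency, let a $k$-set $X$ have $s$ distinct $X$-neighbourhoods. Apply Lemma~\ref{lem:cert} to the subgraph induced by $X$ and by $\min\{s,k^2\}$ vertices with distinct $X$-neighbourhoods. This bounds $\min\{s,k^2\}$ as required, and hence bounds $s$ when $k$ is large.
\end{proof}

\section{Hardness of certifying linear neighbourhood complexity}\label{sec:hard}

We now show that Theorem~\ref{thm:stable} has no analogue for all hereditary classes.

\begin{theorem}\label{thm:hard}
For every integer $K\ge2$, a randomised polynomial-time algorithm maps each 3-CNF formula $\varphi$ to a bipartite graph $G$ such that, with probability at least $9/10$,
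\begin{itemize}
\item $\nc(G)\ge K/4$ if $\varphi$ is satisfiable, and
\item $\nc(G)\le80$ if $\varphi$ is unsatisfiable.
\end{itemize}
\end{theorem}

Call a graph parameter $\omega$ \emph{certifiable} if it does not increase on induced subgraphs and, for each fixed $k$, the class $\{G:\omega(G)\le k\}$ is in NP.

\begin{corollary}\label{cor:hard}
Unless the polynomial hierarchy collapses, the following hold.
\begin{enumerate}[(i)]
\item No class in NP with linear neighbourhood complexity contains all graphs with $\nc\le80$.
\item No certifiable parameter is bounded on exactly those hereditary classes that have linear neighbourhood complexity.
\end{enumerate}
Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, there is no non-decreasing function $f$ and polynomial-time algorithm that always returns a number between $\nc(G)$ and $f(\nc(G))$.
\end{corollary}
\begin{proof}
Suppose that a class $\mathcal D$ contradicts (i), and choose $K$ with $\nc<K/4$ on $\mathcal D$. To prove a formula unsatisfiable, Arthur runs the reduction with public coins, and Merlin certifies that $G\in\mathcal D$. Thus $\mathrm{coNP}\subseteq\mathrm{AM}$, and the hierarchy collapses~\cite{BHZ}.

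A parameter $\omega$ contradicting (ii) is at most some $k$ on the hereditary class $\{G:\nc(G)\le80\}$. Then the hereditary class $\{G:\omega(G)\le k\}$ contradicts (i). For the last statement, take $K/4>f(80)$.
\end{proof}

The graph $G$ will be built from trees of height $K$, with links between nodes of different trees. A set $X$ selects disjoint vertical paths, and its neighbourhoods count the pairs of linked paths. Paths encode answers in games, and links check that these answers are consistent. The difficulty is that paths may start far from the root, so that one tree supplies many answers. We therefore play a new game at each level, sound against lists much longer than the number of nodes above that level.

We need two lemmas. The first uses a product trick close to fortification~\cite{Moshkovitz}. An edge of a game is \emph{satisfied by lists} if $R_e$ contains a pair of symbols taken from the lists at its two ends.

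\begin{lemma}\label{lem:lists}
For all $s\ge1$ and $0<\varepsilon<1$, a polynomial-time algorithm maps each 3-CNF formula $\varphi$ to a game whose alphabet depends only on $s$ and $\varepsilon$, with the following properties. If $\varphi$ is satisfiable, so is the game. Otherwise, for any lists of size at most $s$, the edges satisfied by the lists can be split into $W^L$ and $W^R$, where $W^L$ contains at most an $\varepsilon$ fraction of the edges at each left variable, and $W^R$ at most an $\varepsilon$ fraction at each right variable.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:pcp} with $\eta=\varepsilon^3/(2s^2)$, and let $t=\lceil2/\varepsilon^2\rceil$. The new game has an edge $(e_1,\dots,e_t,i)$ for all old edges $e_1,\dots,e_t$ and all $i\in[t]$. Its left end is the tuple of left ends of $e_1,\dots,e_t$, to be labelled by a tuple of $t$ old symbols. Its right end is the right end of $e_i$. Its constraint is $R_{e_i}$, applied to the $i$th symbol on the left and the symbol on the right. Satisfiability is preserved.

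Let $\varphi$ be unsatisfiable, and let $W$ be the set of edges satisfied by the lists. Fixing $i$ and all $e_j$ with $j\ne i$ gives lists for the old game. Choosing a random symbol from each of them shows that $W$ has density at most $s^2\eta$.

As long as some variable has a positive fraction, at most $\varepsilon$, of its edges in the remaining part of $W$, move those edges to $W^L$ or $W^R$ according to its side. Suppose that a set $W_0$ of density $\beta>0$ remains. Let $T$ be the set of right variables incident with $W_0$, and let $\tau$ be the fraction of all edges ending in $T$. Then $\varepsilon\tau<\beta\le s^2\eta$, so $\tau<\varepsilon^2/2$.

For a uniformly random edge, let $Z$ be the fraction of the edges at its left end that end in $T$. This is an average of $t$ independent variables in $[0,1]$, each with mean $\tau$. Hence $\mathbb E Z^2\le\tau^2+\tau/t<\varepsilon^2\tau$. Every edge of $W_0$ ends in $T$ and has $Z>\varepsilon$. Therefore
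$$\beta\le\mathbb E[Z\mathbf 1_{Z>\varepsilon}]\le\mathbb EZ^2/\varepsilon<\varepsilon\tau,$$
a contradiction.
\end{proof}

The second lemma is a random sparsification, a common device in hardness of approximation (see for example~\cite{CLN}). Fix $\delta=3^{-12\cdot2^K}$. Let $\Omega$ be a finite set with $K$ partitions. Put
$$M=(100K|\Omega|/\delta)^{24}\qquad\text{and}\qquad Q=\Omega\times[M].$$
A \emph{$j$-class} is the product of a part of the $j$th partition with $[M]$. In each $j$-class, independently, choose a uniformly random perfect matching, and give its edges \emph{colour} $j$. This defines a multigraph $B$ on $Q$, in which every vertex has one edge of each colour. A set of edges of $B$ is \emph{thin} if it contains at most a $\delta$ fraction of the matching of every class.

\begin{lemma}\label{lem:thin}
With probability at least $19/20$, every thin set has an orientation with out-degrees at most $2$, and no three edges of $B$ are parallel.
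\end{lemma}
\begin{proof}
Subsets of thin sets are thin, and three parallel edges form a thin set. It thus suffices to exclude non-empty thin sets in which every incident vertex has degree at least $3$.

For such a set, let $I(q)$ be the set of colours it uses at $q$. For a $j$-class $C$, put $x_C=|\{q\in C:j\in I(q)\}|$ and $f_C=x_C/|C|\le\delta$. These $x_C$ vertices are matched among themselves. For a fixed function $I$, this happens in all classes with probability at most $\prod_Cf_C^{x_C/2}$, where $0^0=1$.

Fix the numbers $x_C$. Let $g(q)$ be the sum of $f_C$ over the $K$ classes containing $q$, so that $\sum_qg(q)=\sum_Cx_C$. Every non-empty $I(q)$ has at least three elements, and hence
$$\prod_Cf_C^{x_C/3}\le\prod_{q:I(q)\ne\emptyset}g(q).$$
The sum of the right-hand side over all $I$ is at most $\prod_q(1+2^Kg(q))\le\exp(2^K\sum_Cx_C)$. So a bad set with these numbers exists with probability at most
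$$\prod_C\big(e^{2^K}f_C^{1/6}\big)^{x_C}\le\prod_Cf_C^{x_C/12}.$$
Since $|C|\ge M$, splitting at $x=\sqrt M$ gives
$$\sum_{1\le x\le\delta|C|}(x/|C|)^{x/12}\le\sum_{x\ge1}M^{-x/24}+\sum_{x>\sqrt M}2^{-x}\le4M^{-1/24}\le\frac1{25K|\Omega|}.$$
There are at most $K|\Omega|$ classes. Summing over all non-zero choices of $(x_C)$, the failure probability is at most $e^{1/25}-1<1/20$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We first fix the constants and the games. Let $m_0=1$, and write $n_\ell=m_0+\dots+m_\ell$. For $\ell=1,\dots,K$ in turn:
\begin{itemize}
\item put $\mu_\ell=K^{K^2}n_{\ell-1}$;
\item let $\Gamma_\ell$ be the game of Lemma~\ref{lem:lists} for $s=K\mu_\ell/\delta$ and $\varepsilon=\delta/2^K$, with alphabet size $\sigma_\ell$;
\item put $m_\ell=\big(m_{\ell-1}\sigma_\ell^{2^{K+1}}\big)^2$.
\end{itemize}
All these numbers depend only on $K$.

An element $\omega\in\Omega$ is a choice of an edge $\omega_{\ell,A}$ of $\Gamma_\ell$ for every $\ell\in[K]$ and every $A\subseteq[K]$. The \emph{$j$-end} of $\omega_{\ell,A}$ is its left end if $j\in A$, and its right end otherwise. Two elements are in the same part of the $j$th partition if they have the same $j$-end in every coordinate. Construct $Q$ and $B$ as above. The matchings can be sampled with negligible error, so with probability at least $9/10$ the conclusion of Lemma~\ref{lem:thin} holds. We assume that it does.

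An \emph{$\ell$-answer} for $q=(\omega,z)\in Q$ is a choice of a pair in $R_{\omega_{\ell,A}}$ for each $A\subseteq[K]$. Its \emph{$(A,j)$-value} is the left symbol of that pair if $j\in A$, and the right symbol otherwise. Two $\ell$-answers for the ends of an edge of colour $j$ are \emph{compatible} if they have the same $(A,j)$-value for every $A$.

We build a rooted tree $T_q$ for each $q\in Q$, level by level. The root is at level $0$, and a node at level $j$ carries an $\ell$-answer for each $\ell\le j$. To build level $j$, take each edge $qq'$ of colour $j$. Consider every choice of nodes $u\in T_q$ and $u'\in T_{q'}$ at level $j-1$, and of $j$-answers $a$ for $q$ and $a'$ for $q'$. Suppose that, for every $\ell\le j$, the $\ell$-answers of $(u,a)$ and $(u',a')$ are compatible along this edge. Then create a child of $u$ carrying $a$ and the answers of $u$, and likewise a child of $u'$. Join these two children by a \emph{link} of colour $j$.

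Each non-root node is in exactly one link, and each tree has at most $m_j$ nodes at level $j$. The vertices of $G$ are the nodes and the links. A link is adjacent to all descendants of its two ends, and there are no other edges. The construction takes polynomial time.

\medskip
Suppose that $\varphi$ is satisfiable, and fix a satisfying labelling of each game. These labellings give answers that are compatible along every edge of $B$. By induction on the level, they select a path from the root of each $T_q$ to a node $x_q$ at level $K$. For each edge $qq'$ of colour $j$, the two selected nodes at level $j$ are linked. On $X=\{x_q:q\in Q\}$, this link has neighbourhood $\{x_q,x_{q'}\}$. Since $B$ has $K|Q|/2$ edges and no three are parallel, $\nc(G)\ge K/4$.

\medskip
From now on, $\varphi$ is unsatisfiable. A \emph{vertical path} is a subpath of a root-to-leaf path. For a family $\mathcal P$ of disjoint vertical paths, let $J_{\mathcal P}$ be the multigraph on $\mathcal P$ whose edges are the links between these paths. A path in $T_q$ is said to lie \emph{over} $q$. Likewise, each link lies over an edge of $B$ of the same colour.

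A path has at most one link of each colour, so its links lie over distinct edges of $B$. Pulling back the orientation of Lemma~\ref{lem:thin}, we obtain:
\begin{equation}\label{eq:lift}
\text{a set $F$ of edges of $J_{\mathcal P}$ that lies over a thin set satisfies $|F|\le2|V(F)|$,}
\end{equation}
where $V(F)$ is the set of paths incident with $F$.

\begin{claim}\label{clm:one}
Let $\ell\in[K]$, and let $J$ be a subgraph of $J_{\mathcal P}$. Suppose that all edges of $J$ have colour at least $\ell$, and that $J$ has at most $\mu_\ell$ vertices over each $q$. Then $|E(J)|\le35|V(J)|$.
\end{claim}
\claimproof
We may assume that $J$ has no isolated vertex. Each vertex of $J$ then carries a well-defined $\ell$-answer. For $A\subseteq[K]$, the \emph{$A$-value} of an edge of colour $j$ is the common $(A,j)$-value of the $\ell$-answers at its ends.

A symbol is \emph{$A$-popular} in a class $C$ if more than a $\delta$ fraction of the matching of $C$ lies under edges of $J$ with that $A$-value. At most $\mu_\ell$ edges of $J$ lie over any edge of $B$. So at most $\mu_\ell/\delta$ symbols are $A$-popular in $C$. An edge of $J$ is \emph{$A$-rare} if its $A$-value is not $A$-popular in the class of the edge under it.

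Fix $A$. The $A$-rare edges with colour in $A$ and with a given $A$-value lie over a thin set. Different values involve disjoint sets of vertices of $J$. The same is true for colours outside $A$. By~\eqref{eq:lift},
\begin{equation}\label{eq:rare}
\text{at most $4|V(J)|$ edges are $A$-rare.}
\end{equation}

Next, fix $A$ and all coordinates of $\omega$ other than $(\ell,A)$. For $j\in A$, the $j$-class of $(\omega,z)$ depends only on the left end of $\omega_{\ell,A}$. Give each left variable of $\Gamma_\ell$ the list of symbols that are $A$-popular in at least one of the classes it determines in this way. Do the same for right variables, using the colours $j\notin A$. The lists have size at most $K\mu_\ell/\delta$, so Lemma~\ref{lem:lists} provides sets $W^L$ and $W^R$.

Now let the other coordinates vary. Let $W_A^L$ be the set of $(\omega,z)\in Q$ for which $\omega_{\ell,A}$ is in the corresponding set $W^L$, and define $W_A^R$ likewise. Then $W_A^L$ has density at most $\delta/2^K$ in every $j$-class with $j\in A$. The same bound holds for $W_A^R$ when $j\notin A$. Consequently,
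$$W_j=\bigcup_{A\ni j}W_A^L\ \cup\ \bigcup_{A\not\ni j}W_A^R$$
has density at most $\delta$ in every $j$-class.

For a vertex $P$ of $J$ over $q$, let $D(P)$ be the set of colours $j$ of edges of $J$ at $P$ for which $q\notin W_j$. The edges whose colour $j$ is in neither of the sets $D(\cdot)$ at their ends have both ends over $W_j$. Together, they lie over a thin set. By~\eqref{eq:lift},
\begin{equation}\label{eq:D}
|E(J)|\le2|V(J)|+\sum_P|D(P)|.
\end{equation}

Suppose that $P$, lying over $q=(\omega,z)$, has edges of colours $j\in D(P)\cap A$ and $j'\in D(P)\setminus A$, neither of which is $A$-rare. The pair chosen for $A$ in the $\ell$-answer of $P$ then shows that $\omega_{\ell,A}$ is satisfied by the lists. Hence $q\in W_A^L\subseteq W_j$ or $q\in W_A^R\subseteq W_{j'}$, contrary to the definition of $D(P)$. So $P$ is incident with at least $\min\{|D(P)\cap A|,|D(P)\setminus A|\}$ edges that are $A$-rare. By~\eqref{eq:rare}, for every $A$,
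$$\sum_P\min\{|D(P)\cap A|,|D(P)\setminus A|\}\le8|V(J)|.$$

Average over a uniformly random $A$. For a non-empty set $D$, the minimum is at least $|D\cap A|\cdot|D\setminus A|/|D|$, which has expectation $(|D|-1)/4$. Thus $\sum_P|D(P)|\le33|V(J)|$, and~\eqref{eq:D} proves the claim.~\smallqed

\begin{claim}\label{clm:all}
For every family $\mathcal P$ of disjoint vertical paths, $J_{\mathcal P}$ has at most $38|\mathcal P|$ edges.
\end{claim}
\claimproof
Let $w(q)$ be the number of paths over $q$. For each $\ell\in[K]$, choose $\tau_\ell\in\{K^in_{\ell-1}:i\in[K^2]\}$ such that at most $|\mathcal P|/K^2$ paths lie over elements $q$ with $\tau_\ell/K<w(q)\le\tau_\ell$. This is possible because the $K^2$ candidate ranges are disjoint. We have $n_{\ell-1}\le\tau_\ell\le\mu_\ell$. Put $\tau_{K+1}=\infty$. The \emph{group} of $q$, and of the paths over it, is the least $\ell$ with $w(q)\le\tau_\ell$. We delete three kinds of edges.
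\begin{enumerate}
\item Edges over some $qq'$ with $w(q)\ge Kw(q')$. For a fixed $q$, each of its $K$ edges in $B$ lies under at most $w(q)/K$ of these. So there are at most $|\mathcal P|$ in total.
\item The remaining edges between different groups. If the smaller group is $\ell$, then the end in that group lies over some $q$ with $\tau_\ell/K<w(q)\le\tau_\ell$. Over all $\ell$, there are at most $|\mathcal P|/K$ such paths, and so at most $|\mathcal P|$ such edges.
\item Edges of colour less than $\ell$ inside group $\ell$, for each $\ell\ge2$. If $q$ is in this group, then $w(q)>\tau_{\ell-1}\ge n_{\ell-2}$. The paths over $q$ have at most $n_{\ell-2}$ links of colour at most $\ell-2$, and at most $w(q)$ of colour $\ell-1$. Counting each edge at both ends, we delete at most $|\mathcal P|$ edges.
\end{enumerate}
Group $K+1$ has no edges left, and Claim~\ref{clm:one} applies to each of the other groups.~\smallqed

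Finally, let $X=X_1\cup X_2$ be non-empty, where $X_1$ consists of nodes and $X_2$ of links. The $X$-neighbourhood of a node is determined by its lowest ancestor that is an end of a link in $X_2$. Nodes therefore have at most $2|X_2|$ non-empty $X$-neighbourhoods.

For a node $u$, let $X(u)$ be the set of its descendants in $X_1$. The non-empty sets $X(u)$ form a laminar family, so there are at most $2|X_1|$ of them. The nodes that share one such set form a vertical path. Let $\mathcal P$ be the family of these paths. A link $uu'$ has $X$-neighbourhood $X(u)\cup X(u')$. If this is non-empty, it is determined by a vertex or by an edge of $J_{\mathcal P}$. By Claim~\ref{clm:all}, links have at most $39|\mathcal P|\le78|X_1|$ non-empty $X$-neighbourhoods. Adding the empty set, we get at most $78|X|+1\le80|X|$ in all.
\end{proof}

\section{Neighbourhoods of radius $r$ in graphs of bounded twin-width}\label{sec:tww}

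We begin with the upper bound. Its proof splits a path at a black edge, as in the local types of~\cite{types}. To avoid a second exponential in $d$, we mark a few parts of the sequence in advance, and then record only one bit for each nearby marked part. Let $D_i=1+d+\dots+d^i$.

\begin{theorem}\label{thm:upper}
For all $d,k,r\ge1$,
$$\nu_r(d,k)\le4(2d+2)^r\,2^{D_r+2(D_1+\dots+D_{r-1})}\,k.$$
\end{theorem}
\begin{proof}
Fix a $d$-sequence of $G$ and a set $X$ of $k$ vertices. A \emph{node} is a set that is a part at some time, and it is \emph{born} at the first such time. The nodes form a binary tree under inclusion. The \emph{closure} of a non-empty family of nodes is obtained by adding the root and the least common ancestor of each pair. This at most doubles its size.

Let $\mathcal T_r$ be the closure of $\{\{x\}:x\in X\}$. For $i=r,\dots,1$, take the nodes of $\mathcal T_i$ together with their red neighbours at the times of their births, and let $\mathcal T_{i-1}$ be the closure of this family. Then $|\mathcal T_0|\le2k(2d+2)^r$.

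For a vertex $v$, let $Q_0$ be the smallest node of $\mathcal T_0$ containing $v$. If $Q_0=\{v\}$, we record this node, which determines $B_r(v)\cap X$. Otherwise, let $t$ be the time just before $Q_0$ is born. The part $P$ containing $v$ at time $t$ is one of the two children of $Q_0$. We record $Q_0$ and $P$, together with the following bits. Here parts and red distances refer to time $t$.
\begin{enumerate}[(a)]
\item For $1\le i<r$ and each part $R$ at red distance at most $i$ from $P$: whether $B_i(v)$ meets $R$.
\item For $1\le i\le r$ and each part $R$ at red distance at most $i$ from $P$ that includes a node of $\mathcal T_i$: whether the largest such node is included in $B_i(v)$.
\end{enumerate}
The largest node in (b) exists because $\mathcal T_i$ is closed under least common ancestors. The number of possible records is at most $2|\mathcal T_0|\cdot2^{D_r+2(D_1+\dots+D_{r-1})}$. It remains to show that the record determines $B_r(v)\cap X$.

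Call a pair $(Q,i)$ \emph{certified} in either of two cases. The first is that (b) reports $Q\subseteq B_i(v)$. The second is that $1\le i\le r$ and $Q$ is a part with a black edge to a part that is reported by (a) to meet $B_{i-1}(v)$, or to $P$ when $i=1$. In both cases $Q\subseteq B_i(v)$. Let $Z$ be the set of vertices within distance $r-i$ of $Q$ for some certified pair $(Q,i)$. Then $Z$ depends only on the record, and $Z\subseteq B_r(v)$.

Conversely, let $x\in B_r(v)\cap X$. Take vertices $v=v_0,v_1,\dots,v_r=x$ in which consecutive terms are equal or adjacent. Let $R_i$ be the part containing $v_i$ at time $t$. If some $R_{i-1}R_i$ is a black edge, take the least such $i$. Then $(R_i,i)$ is certified, and $x\in Z$.

Otherwise, each $R_i$ is at red distance at most $i$ from $P$. Let $i$ be the least index such that $v_i$ belongs to a node of $\mathcal T_i$ included in $R_i$. The index $r$ has this property, and $0$ does not, by the choice of $Q_0$. Let $Q$ be the largest node of $\mathcal T_i$ included in $R_i$, so that $v_i\in Q$. Let $Q'$ be the part containing $v_{i-1}$ when $Q$ is born.

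As $Q'\subseteq R_{i-1}$, the minimality of $i$ gives $Q'\notin\mathcal T_{i-1}$. So, at that time, $Q'$ is neither $Q$ nor a red neighbour of $Q$. Since $v_{i-1}v_i$ is then an edge of $G$, the edge $Q'Q$ is black. Hence $Q\subseteq N(v_{i-1})\subseteq B_i(v)$. The pair $(Q,i)$ is certified, and again $x\in Z$. Thus $B_r(v)\cap X=Z\cap X$.
\end{proof}

For fixed $r\ge2$, this bound is $2^{d^r+O(d^{r-1})}k$. The next construction matches it when $k\ge d^r$.

\begin{proposition}\label{prop:lower}
For all $d\ge3$ and $r,k\ge1$,
$$\nu_r(d,k)\ge\big(2^{(d-2)^r}-1\big)\big\lfloor k/(d-2)^r\big\rfloor.$$
\end{proposition}
\begin{proof}
Let $T$ be the complete rooted tree of height $r$ in which every internal node has $d-2$ children, and let $X$ be its set of leaves. The graph consists of $X$ and, for each $S\subseteq X$, a separate copy of $T-X$. In the copy for $S$, join each leaf in $S$ to the copy of its parent. The root $v_S$ of this copy satisfies $B_r(v_S)\cap X=S$.

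Merge the copies into the first one, one copy at a time, always merging children before their parent. A part that has been merged has at most $d$ neighbours, namely its children and two copies of its parent. An untouched internal node has at most $d-1$ neighbours, and a leaf has at most one red neighbour. When one copy remains, repeatedly merge a leaf of $T$ into its parent. This gives a $d$-sequence. To finish, take $\lfloor k/(d-2)^r\rfloor$ disjoint copies of the whole graph, and add isolated vertices as needed.
\end{proof}

\section{Conclusion}\label{sec:conclu}

Linear neighbourhood complexity has a checkable structural description when ladders are excluded, and so does its almost linear relaxation on all hereditary classes. Unless the polynomial hierarchy collapses, the linear property has none in general. In this respect it differs from bounded twin-width and from bounded merge-width at any fixed radius.

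Two questions remain about Theorem~\ref{thm:hard}. Randomness enters only through Lemma~\ref{lem:thin}. An explicit construction there would give Corollary~\ref{cor:hard} under the weaker assumption $\mathrm{NP}\ne\mathrm{coNP}$. Also, for graphs with $\nc\le 80$, difference trees certify $\nc=O(\log n)$, whereas we exclude only certificates of a constant bound. We do not know where the true threshold lies.

For twin-width, it would be interesting to find the second-order term in the exponent of $\nu_r(d,k)$.

\end{document}
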